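\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The anomaly-free perturbation theory in closed and open loop cosmology with holonomy corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anomaly-free perturbations with holonomy corrections have so far been constructed on spatially flat backgrounds. We construct them for any spatial curvature and any effective isotropic Hamiltonian with classical matter, and derive the gauge-invariant perturbation equations. The constraint algebra is deformed by $\Omega=-\partial H^2/\partial(K/a^2)$, where the effective Friedmann equation is differentiated at fixed density. For $K\neq0$, no matter-independent counterterms of any derivative order give a different structure function, and at second derivative order the scalar dynamics is unique. This separates the two standard quantizations of the closed universe. The holonomy quantization has a regular flat limit. In the connection quantization the two bounces have opposite signatures, and $|\Omega|$ grows in proportion to the scale factor at any fixed positive density below the critical one.
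\end{abstract}
\maketitle

\section{Introduction}

Holonomy corrections replace the initial singularity by a bounce in the closed and open models of loop quantum cosmology, just as in the flat one \cite{APSV,Vandersloot}. With spatial curvature, however, there are inequivalent quantizations \cite{CK,SWE}. Their homogeneous dynamics become almost indistinguishable for a large universe, so one would like to know whether perturbations can tell them apart.

Scalar metric perturbations with holonomy corrections were studied by Wu and Ling \cite{WuLing} on a flat background in longitudinal gauge. Their equations needed additional terms to be mutually consistent, and they noted that these terms are not unique. Wilson-Ewing \cite{WE} then found a consistent system in that gauge. Cailleteau, Mielczarek, Barrau and Grain \cite{CMBG} removed the gauge fixing with the counterterm method of Ref.~\cite{BHKS}. They showed that the bracket of two Hamiltonian constraints acquires the factor $\Omega=1-2\rho/\rho_c$, whose change of sign is interpreted as signature change \cite{BP}.

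This result has been extended to all types of modes \cite{CBGV}, to general holonomy functions \cite{HanLiu}, to more general counterterms \cite{DBM}, and to emergent modified gravity \cite{BDD}. All these works assume flat spatial sections. The closest work with curvature is that of Han \cite{Han}, who treated inverse-volume corrections on a closed background and observed that curvature fixes counterterms which are ambiguous in the flat case. Power spectra have also been computed on a closed loop-quantized background \cite{ClosedSpectra}. To our knowledge, a closed algebra of holonomy-corrected constraints has not been obtained for any curved model.

In this paper we obtain it for every model whose homogeneous constraint has the form $\rho=F$, with $F$ an arbitrary smooth function of the gravitational variables. The structure function can be read from the effective Friedmann equation:
\begin{equation}\label{main}
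\Omega=-\left(\frac{\partial H^2}{\partial\kappa}\right)_{\rho},\qquad \kappa=\frac{K}{a^2}.
\end{equation}
We prove that this value is forced when $K\ne0$, for counterterms of arbitrary derivative order in a class defined below. We also prove that the scalar equations are unique at second derivative order. The flat equations of Refs.~\cite{WE,CMBG,CBGV} are recovered as a special case.

Section II recalls the classical equations and Section III introduces the variables. Section IV contains the construction, the uniqueness theorems and their application to the known curved models. We conclude in Section V. The uniqueness proofs are given in the appendices.

\section{The classical perturbation equations with curvature}

We set $8\pi G=1$ and use proper time. Let $\bar q_{ab}$ be a metric of constant curvature $\kappa=K/a^2$, with $K=0,\pm1$, and let $\Delta$ be its Laplacian. We write
\begin{equation}
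L=\Delta+3\kappa .
\end{equation}
The matter is a scalar field with potential $V$, background velocity $\Pi=\dot\varphi$ and perturbation $\chi$. In longitudinal gauge,
\begin{equation}
ds^2=-(1+2\Phi)dt^2+(1-2\Psi)\bar q_{ab}dx^adx^b ,
\end{equation}
the linearized Einstein equations are \cite{MFB}
\begin{equation}\label{classical}
2L\Psi=\Pi(\dot\chi-\Pi\Phi)-\dot\Pi\chi,\qquad
\dot\Psi+H\Phi=\tfrac12\Pi\chi,\qquad \Phi=\Psi .
\end{equation}
The perturbed Klein-Gordon equation follows from these. This redundancy expresses the closure of the constraint algebra, and it must survive the quantum corrections.

\section{The basic variables}

Once the Gauss constraint is solved, the triad phase space reduces to the metric one, with canonical pairs $(q_{ab},\pi^{ab})$ and $(\varphi,\pi_\varphi)$. We decompose the momenta and the spatial Ricci tensor as
\begin{equation}
\pi^{ab}=\tfrac12\sqrt q\,(\sigma^{ab}-2b\,q^{ab}),\qquad
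\pi_\varphi=\sqrt q\,\Pi,\qquad
R_{ab}=2r\,q_{ab}+S_{ab},
\end{equation}
with $\sigma_{ab}$ and $S_{ab}$ traceless. On the background $\sigma_{ab}=S_{ab}=0$ and $r=\kappa$. Classically $b$ is the Hubble rate. The diffeomorphism constraint is kept classical,
\begin{equation}\label{diffeo}
D[\xi]=\int\!\sqrt q\;\xi^a\left(2\nabla_ab-\nabla^b\sigma_{ab}+\Pi\nabla_a\varphi\right).
\end{equation}
We shall use the contracted Bianchi identity $\nabla^bS_{ab}=\nabla_ar$ and the variation
\begin{equation}\label{dRic}
\delta R_{ab}=\nabla^c\nabla_{(a}\delta q_{b)c}-\tfrac12\Delta\delta q_{ab}-\tfrac12\nabla_a\nabla_b(q^{cd}\delta q_{cd}).
\end{equation}

Let $\mathcal D_{ab}=\nabla_a\nabla_b-\frac13q_{ab}\Delta$. On the background, $\nabla^b\mathcal D_{ab}f=\frac23\nabla_aLf$. Scalar modes are parametrized by $\delta b$, $\delta\varphi$, $\delta\Pi$ and
\begin{equation}
N=1+\alpha,\qquad \delta q_{ab}=-2\psi\,\bar q_{ab}+2\nabla_a\nabla_bE,\qquad \sigma_{ab}=\mathcal D_{ab}s .
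\end{equation}
Equation (\ref{dRic}) gives $\delta r=\frac23L\psi$ and $S_{ab}=\mathcal D_{ab}\psi$. We consider harmonics with $\Delta L\neq0$, which excludes only the monopole and the dipole on the sphere. The constraint (\ref{diffeo}) then becomes
\begin{equation}\label{db}
\delta b=\tfrac13Ls-\tfrac12\Pi\,\delta\varphi .
\end{equation}
Linearized spatial diffeomorphisms change only $E$ and the shift.

Inhomogeneous parts of the fields and of the lapse count as first order, and $O(n)$ denotes terms of order $n$ or higher. As in Refs.~\cite{BHKS,CMBG}, the constraints are called \emph{anomaly-free} if their brackets close up to $O(3)$.

\section{The perturbation theory with holonomy corrections}

\subsection{The background equations}

Let $v\propto a^3$ be the volume, so that $\{b,v\}=\frac12$. We take the effective homogeneous constraint to be
\begin{equation}
v\,[\rho-F(b,\kappa)]=0,\qquad \rho=\tfrac12\Pi^2+V(\varphi),
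\end{equation}
with $F$ smooth. For $K\neq0$ the curvature determines the volume, so this form allows any correction of the gravitational Hamiltonian. Classically $F=3(b^2+\kappa)$.

Denoting partial derivatives by subscripts $b$ and $\kappa$, we define
\begin{equation}\label{defs}
H=\tfrac16F_b,\qquad u=\tfrac13F_\kappa,\qquad \Omega=uH_b-Hu_b .
\end{equation}
Note that $2H_\kappa=u_b$. Hamilton's equations are
\begin{equation}\label{bg}
\frac{\dot a}{a}=H,\qquad \dot b=\kappa u-\tfrac12\Pi^2,\qquad \dot\varphi=\Pi,\qquad \dot\Pi=-3H\Pi-V',
\end{equation}
and they imply
\begin{equation}\label{Hdot}
\dot H=\kappa\Omega-\tfrac12H_b\Pi^2 .
\end{equation}

Where $H\ne0$, the constraint can be solved locally for $b$, which gives the Friedmann equation $H^2=H^2(\rho,\kappa)$. At fixed $\rho$ we have $db/d\kappa=-u/(2H)$, and hence $\partial H^2/\partial\kappa=Hu_b-uH_b$. Thus the function $\Omega$ in (\ref{defs}) is the one in (\ref{main}). Similarly, $H_b=3\,\partial H^2/\partial\rho$ at fixed $\kappa$.

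\subsection{The anomaly-free constraints}

We extend the background constraint to $C[N]=\int\!\sqrt q\,Nh$, where
\begin{align}\label{h}
h={}&\tfrac12\Pi^2+V(\varphi)+\tfrac12\Omega\,\nabla^a\varphi\nabla_a\varphi-F\nonumber\\
&+\tfrac12H_b\,\sigma^{ab}\sigma_{ab}+u_b\,\sigma^{ab}S_{ab}+u_\kappa\,S^{ab}S_{ab}.
\end{align}
Here $F$ and all the functions derived from it are evaluated at the local values $(b,r)$. For the classical $F$ this is the ADM constraint.

\begin{theorem}\label{T1}
For every smooth $F$ and every $K$, the bracket of $C$ with $D$ is exactly the classical one, and
\begin{equation}\label{algebra}
\{C[N_1],C[N_2]\}=D[\Omega\,\omega]+O(3),\qquad \omega_a=N_1\nabla_aN_2-N_2\nabla_aN_1 .
\end{equation}
\end{theorem}

\noindent\emph{Proof.} The first claim holds because $h$ is a spatial scalar. For the second, note that $h$ contains no derivatives of momenta, and that
\begin{align}
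\frac{\delta C[N]}{\delta\pi^{ab}}&=2N(Hq_{ab}+\Sigma_{ab})+O(2),& \Sigma_{ab}&=H_b\sigma_{ab}+u_bS_{ab},\label{Sigma}\\
\frac{\partial h}{\partial R_{ab}}&=-\tfrac12u\,q^{ab}+T^{ab}+O(2),& T_{ab}&=u_b\sigma_{ab}+2u_\kappa S_{ab}.\label{Tdef}
\end{align}
The bracket is the variation of $C[N_1]$ under $\delta q_{ab}=\delta C[N_2]/\delta\pi^{ab}$ and $\delta\varphi=N_2\Pi$, antisymmetrized in the lapses. Terms without derivatives of the lapses cancel, so only the variations of $R_{ab}$ and $\nabla_a\varphi$ contribute. By (\ref{dRic}), these give the antisymmetrization of
\begin{align}
\int\!\sqrt q\,N_1\Big[&2u\,\Delta(N_2H)-u\nabla_a\nabla_b(N_2\Sigma^{ab})\nonumber\\
&-T^{ab}\nabla_a\nabla_b(N_2H)+\Omega\nabla^a\varphi\nabla_a(N_2\Pi)\Big].
\end{align}
The omitted terms are bilinear in $T$ and $\Sigma$, or contain the remainders in (\ref{Sigma}) and (\ref{Tdef}).

For symmetric $X^{ab}$, integration by parts gives
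\begin{equation}
\int\!\sqrt q\,N_1X^{ab}\nabla_a\nabla_b(N_2f)-(1\leftrightarrow2)=\int\!\sqrt q\;\omega_a\left(X^{ab}\nabla_bf-f\nabla_bX^{ab}\right).
\end{equation}
The same integration by parts turns each omitted term into $\omega$ times a second-order quantity. Since $\omega$ is of first order, the bracket equals, up to $O(3)$,
\begin{equation}\label{bracket}
\int\!\sqrt q\;\omega^a\Big[2(u\nabla_aH-H\nabla_au)-u\nabla^b\Sigma_{ab}+H\nabla^bT_{ab}+\Omega\Pi\nabla_a\varphi\Big].
\end{equation}
The chain rule and the Bianchi identity give, to first order,
\begin{align}
2(u\nabla_aH-H\nabla_au)&=2\Omega\nabla_ab+(uu_b-2Hu_\kappa)\nabla_ar,\\
-u\nabla^b\Sigma_{ab}+H\nabla^bT_{ab}&=-\Omega\nabla^b\sigma_{ab}-(uu_b-2Hu_\kappa)\nabla_ar .
\end{align}
The terms in $\nabla_ar$ cancel, and (\ref{bracket}) is $D[\Omega\omega]$. \hfill$\square$

The same proof covers several fields with density $\rho(\varphi^I,\Pi_I)$ and gradient term $\frac12\Omega Z_{IJ}\nabla^a\varphi^I\nabla_a\varphi^J$, provided $Z_{IJ}$ is symmetric and $Z_{IJ}\,\partial\rho/\partial\Pi_J=\Pi_I$. This includes sigma models and irrotational perfect fluids.

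\subsection{The perturbed equations}

For a traceless metric variation $e_{ab}$, write $\delta S_{ab}=(\mathcal Le)_{ab}$. By (\ref{dRic}), $\mathcal L$ is self-adjoint, $\mathcal L\mathcal Df=\frac16\mathcal D\Delta f$, and $\mathcal L=\frac12(2\kappa-\Delta)$ on transverse traceless tensors. To first order and at zero shift, the equations generated by $C[N]$ for $q$, $\sigma$ and the matter field are
\begin{align}
\dot q_{ab}&=2N(Hq_{ab}+\Sigma_{ab}),\label{qdot}\\
\dot\sigma^a{}_b+3H\sigma^a{}_b&=\mathcal D^a{}_b(Nu)-uS^a{}_b-2(\mathcal LT)^a{}_b,\label{sigdot}\\
\dot\varphi=N\Pi,\qquad\dot\Pi&=-N(3H\Pi+V')+\Omega\Delta\varphi .\label{mdot}
\end{align}
Equation (\ref{sigdot}) follows from $\frac12\partial_t(\sqrt q\,\sigma)=-\delta C/\delta e$, with $\delta R=\nabla^a\nabla^be_{ab}-S^{ab}e_{ab}$. The remaining variable $\delta b$ is fixed by (\ref{db}).

For scalar modes we have
\begin{equation}
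\delta H=H_b\delta b+\tfrac13u_bL\psi,\qquad \delta u=u_b\delta b+\tfrac23u_\kappa L\psi .
\end{equation}
Using $\mathcal D^a{}_b\propto a^{-2}$, we find
\begin{align}
\dot\psi&=-H\alpha-\delta H+\tfrac13\Delta(H_bs+u_b\psi),\label{s1}\\
\dot s+Hs&=u(\alpha-\psi)+\delta u-\tfrac13\Delta(u_bs+2u_\kappa\psi),\label{s2}\\
\delta\dot\varphi&=\delta\Pi+\Pi\alpha,\label{s3}\\
\delta\dot\Pi&=-3H\delta\Pi-3\Pi\,\delta H+\dot\Pi\alpha+(\Omega\Delta-V'')\delta\varphi .\label{s4}
\end{align}
The shift does not enter these equations. The linearized Hamiltonian constraint, combined with (\ref{db}), is
\begin{equation}\label{s5}
c\equiv\Pi\,\delta\Pi-\dot\Pi\,\delta\varphi-2L(Hs+u\psi)=0 .
\end{equation}

With a parameter $\tau$, this constraint shifts $(\psi,s,\delta\varphi,\delta\Pi,\alpha)$ by $(-H\tau,u\tau,\Pi\tau,\dot\Pi\tau,\dot\tau)$. Where $u\ne0$, the gauge-invariant variables are therefore
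\begin{equation}
\Phi=\alpha-\frac{d}{dt}\frac su,\qquad \Psi=\psi+\frac{Hs}{u},\qquad \chi=\delta\varphi-\frac{\Pi s}{u}.
\end{equation}
Their equations are found by setting $s=0$, which is the longitudinal gauge when $u_b=0$. From (\ref{s1})--(\ref{s5}) we obtain
\begin{align}
2uL\Psi&=\Pi(\dot\chi-\Pi\Phi)-\dot\Pi\chi,\label{g1}\\
\dot\Psi+H\Phi&=\tfrac12H_b\Pi\chi-\kappa u_b\Psi,\label{g2}\\
u\Phi&=(u-2\kappa u_\kappa)\Psi+\tfrac12u_b\Pi\chi,\label{g3}\\
\ddot\chi+3H\dot\chi+(V''-\Omega\Delta)\chi&=\Pi(\dot\Phi+3\dot\Psi-u_b\Delta\Psi)-2V'\Phi .\label{g4}
\end{align}
These generalize (\ref{classical}), and they are consistent by Theorem \ref{T1}. For $K=0$ and $u=1$ they reduce to the equations of Refs.~\cite{WE,CMBG}. In general $\Phi\neq\Psi$.

Put $\Xi=au\Psi$ and $\mu=u_b\Pi^2/(2u)$. Eliminating $\Phi$ and using (\ref{bg}), we get
\begin{equation}\label{pair}
(\partial_t+\mu)\Xi=\tfrac12a\Omega\Pi\chi,\qquad
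(\partial_t-\mu)\frac\chi\Pi=\left[\frac{2L}{\Pi^2}+\frac{u-2\kappa u_\kappa}{u^2}\right]\frac\Xi a .
\end{equation}
The resulting second-order equation for $\Xi$ has principal part $\partial_t^2-\Omega\Delta$. Thus $\Omega$ is also the squared sound speed.

Where $H\Pi\ne0$, one may instead use
\begin{equation}
\mathcal R=\psi+\frac{H\delta\varphi}{\Pi},\qquad P=\frac{2a^3}{H}L(Hs+u\psi).
\end{equation}
Since $\mathcal R=\Psi+H\chi/\Pi$ and $P=2a^2L\,\Xi/H$, Eqs.~(\ref{pair}) and (\ref{Hdot}) give
\begin{equation}\label{MS}
\dot{\mathcal R}=\left[\frac{H^2}{\Pi^2}-\frac{\kappa H_b}{2L}\right]\frac P{a^3}+\frac{\kappa\Omega}{H}\mathcal R,\qquad
\dot P=\frac{a^3\Omega\Pi^2}{H^2}L\mathcal R-\frac{\kappa\Omega}{H}P .
\end{equation}
This is the Mukhanov-Sasaki system with curvature. The quantum corrections enter it only through the Friedmann equation and its two first derivatives. The apparent singularities of (\ref{pair}) and (\ref{MS}) come from the choice of variables, since (\ref{s1})--(\ref{s4}) have smooth coefficients.

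There are no vector modes: their metric part is a spatial diffeomorphism, and (\ref{diffeo}) removes their momentum. For a transverse traceless $e^a{}_b=\bar q^{ac}\delta q_{cb}$, with $M=2\kappa-\Delta$, Eqs.~(\ref{qdot}) and (\ref{sigdot}) give
\begin{equation}\label{tensor}
\dot e=2H_b\sigma+u_bMe,\qquad
\dot\sigma+(3H+u_bM)\sigma=-\tfrac12(u+2u_\kappa M)Me .
\end{equation}
For $K=0$ and $u\equiv1$ this is the tensor equation of Ref.~\cite{CBGV}.

\subsection{The uniqueness of the perturbation equations}

The density (\ref{h}) is one choice among many. We call a constraint \emph{admissible} if, through second order, it has the form
\begin{equation}\label{adm}
C'[1+\alpha]=C[1+\alpha]+\int\!\sqrt{\bar q}\left[\alpha\,\mathcal C_1+\mathcal C_2-\tfrac12\delta\varphi\,(B-\Omega)\Delta\delta\varphi\right],
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] $\mathcal C_1$ is linear and $\mathcal C_2$ is quadratic in $\delta q_{ab}$, $\delta\pi^{ab}$ and any finite number of their background covariant derivatives. $B$ is a polynomial in $\Delta$.
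\item[(ii)] All coefficients are smooth functions of $(b,\kappa)$, and indices are contracted with the background metric.
\item[(iii)] $\mathcal C_1$ and $\int\mathcal C_2$ are invariant under linearized spatial diffeomorphisms, so that the bracket with $D$ stays classical.
\end{enumerate}
This is the setting of Ref.~\cite{CMBG}, extended to curved backgrounds and arbitrary derivative order. The kinetic and potential energies of matter are classical, and the counterterms do not depend on the matter variables. We do not assume that $C'$ comes from a nonlinear density.

If the algebra closes, the coefficient of $D$ in it is $B$. To see this, take $V$ constant. Then $\delta\varphi$ occurs in $C'$ only in the gradient term, and the part of the bracket containing $\delta\varphi$ is $\int\!\sqrt{\bar q}\,\omega^a\Pi\nabla_aB\delta\varphi$.

\begin{theorem}\label{T2}
Let $K\neq0$. If an admissible constraint is anomaly-free for every potential $V$, then
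\begin{equation}
B\big|_{\Delta=-3\kappa}=\Omega .
\end{equation}
In particular, if the coefficient of $D$ is a function rather than a differential operator, it equals $\Omega$.
\end{theorem}

\begin{theorem}\label{T3}
Let $K\ne0$. Consider the admissible constraints that are anomaly-free for every $V$ and contain at most two spatial derivatives in each term. This class contains a constraint whose scalar equations are (\ref{s1})--(\ref{s5}). Near any background point with $H\Omega\neq0$, the scalar equations of every member are related to these by a linear canonical transformation.
\end{theorem}

The proofs are in Appendices A and B. The two-derivative constraint constructed there differs from $C$ only in the tensor sector, where $u+2u_\kappa M$ in (\ref{tensor}) is replaced by $u-2\kappa u_\kappa$.

Curvature is essential for Theorem \ref{T2}. Given a flat model $\rho=f(b)$, Theorem \ref{T1} applies to $F=f(b)+3\kappa u(b)$ for any function $u$. The flat dynamics alone therefore does not determine $\Omega$ in our class, in line with the additional freedom found in Ref.~\cite{BDD}. The familiar value $\Omega=f''/6$ corresponds to $u=1$. The curved homogeneous model supplies the missing function.

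Two general consequences follow. First, the algebra is undeformed exactly when $H^2+\kappa$ depends on $\rho$ alone. Second, suppose that the bounce lies at a nondegenerate maximum of $F$ in $b$, with density $\rho_B(\kappa)$. There $H=0$, $H_b<0$ and $d\rho_B/d\kappa=3u$, so
\begin{equation}\label{bounce}
\Omega=\tfrac13H_b\,\frac{d\rho_B}{d\kappa}.
\end{equation}
The bounce is Euclidean, meaning $\Omega<0$, if and only if $d\rho_B/d\kappa>0$.

\subsection{The closed and open models}

Let $\lambda^2$ be the area gap and $\gamma$ the Barbero-Immirzi parameter, and put
\begin{equation}
x=\gamma\lambda b,\qquad \epsilon=\frac\lambda a,\qquad \rho_c=\frac3{\gamma^2\lambda^2}.
\end{equation}

\emph{Holonomies of the extrinsic curvature.} The open model of Ref.~\cite{Vandersloot} and its closed counterpart \cite{SWE} have $F=\rho_c\sin^2x+3\kappa$. Hence $u=1$, $\Phi=\Psi$ and
\begin{equation}
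\Omega=1-\frac{2(\rho-3\kappa)}{\rho_c}.
\end{equation}

\emph{The holonomy quantization of the closed model.} The effective Hamiltonian of Ref.~\cite{APSV}, in the form of Eq.~(16) of Ref.~\cite{CK}, has
\begin{equation}
F=\rho_c\sin^2x+\rho_1,\qquad \rho_1=\rho_c\left[(1+\gamma^2)\epsilon^2-\sin^2\epsilon\right].
\end{equation}
Here $u_b=0$, and
\begin{equation}
\Omega=u\left[1-\frac{2(\rho-\rho_1)}{\rho_c}\right],\qquad
u=1+\frac1{\gamma^2}\left(1-\frac{\sin2\epsilon}{2\epsilon}\right)>1 .
\end{equation}
The signature changes at $\rho=\rho_1+\rho_c/2$. The factor $u$ would be missed by carrying over the flat expression $\Omega=\cos2x$. Equation (\ref{g3}) also gives a gravitational slip,
\begin{equation}
\frac\Phi\Psi=\frac{1+\gamma^2+\cos2\epsilon-\sin(2\epsilon)/\epsilon}{1+\gamma^2-\sin(2\epsilon)/(2\epsilon)}=1-\frac{4\epsilon^2}{3\gamma^2}+O(\epsilon^4).
\end{equation}
As $a\to\infty$, the flat perturbation theory is recovered.

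\emph{The connection quantization of the closed model.} Equation (45) of Ref.~\cite{CK} gives
\begin{equation}
F=\rho_c\left(Z^2+\gamma^2\epsilon^2\right),\qquad Z=\sin y-\epsilon,\qquad y=x+\epsilon ,
\end{equation}
so that $\gamma\lambda H=Z\cos y$. At fixed density $dZ/d\epsilon=-\gamma^2\epsilon/Z$, and $d\kappa/d\epsilon=2\epsilon/\lambda^2$. Equation (\ref{main}) then yields
\begin{equation}\label{OmA}
\Omega=\cos^2y+\frac{Z(Z-\gamma^2\epsilon)}{\gamma^2\epsilon}\,\sin y .
\end{equation}

This model alternates between two bounces, at $\sin y=\pm1$ \cite{CK}. There
\begin{equation}
\Omega_\pm=\pm\frac{(1\mp\epsilon)\left[1\mp(1+\gamma^2)\epsilon\right]}{\gamma^2\epsilon}.
\end{equation}
For $(1+\gamma^2)\epsilon<1$, one bounce is Lorentzian and the other is Euclidean.

If $(1+\gamma^2)\epsilon\le\frac12$, then $\Omega>0$ on the whole region $Z\ge0$. This region is bounded by the classical turning points and contains the first bounce. Indeed, for $Z>\gamma^2\epsilon$ the second term of (\ref{OmA}) is positive. For $0\le Z\le\gamma^2\epsilon$ we have $Z\le\sin y\le\frac12$, and so $\Omega\ge\frac34-\frac14$. This bounce is therefore crossed without signature change.

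The large-volume behavior is less favorable. At fixed $0<\rho<\rho_c$, Eq.~(\ref{OmA}) gives
\begin{equation}\label{div}
\Omega=\mathrm{sgn}(Z)\left(\frac\rho{\rho_c}\right)^{3/2}\frac{a}{\gamma^2\lambda}+\text{terms bounded as }a\to\infty .
\end{equation}
By Theorem \ref{T2}, no admissible anomaly-free constraint can keep the coefficients of $B$ bounded in this limit.

The effect is not confined to Planckian densities. On the branch $\cos y>0$, for $\epsilon\ll|Z|\ll1$,
\begin{equation}
\Omega\simeq1+\gamma(\lambda H)^2\,aH .
\end{equation}
For inflation with $\lambda H=10^{-5}$ and $\gamma=0.24$, the correction reaches unity at $aH\simeq4\times10^{10}$, about 24 e-folds after $aH=1$. It then keeps growing. Likewise, a sufficiently large contracting universe on this branch has $\Omega<0$ at arbitrarily low density.

\section{Discussion}

We have extended the anomaly-free treatment of holonomy corrections from flat backgrounds to all isotropic ones. Every effective Hamiltonian of the form $v(\rho-F)$ admits consistent linear perturbations. With curvature, the Friedmann equation fixes the structure function through (\ref{main}), and at second derivative order it fixes the scalar dynamics (\ref{MS}). The non-uniqueness noted in Ref.~\cite{WuLing} is thus absent from the curved theory at that order.

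The result also bears on the quantization ambiguity of the closed model. The two Friedmann equations differ by a term of order $\sqrt\kappa$. This term is negligible for the background of a large universe, but its derivative with respect to $\kappa$ is not. Within the admissible class, the holonomy quantization has a flat limit for perturbations and the connection quantization does not.

These statements have limits. Closure is established for linear perturbations only, and exact closure is known to be very restrictive \cite{GS,Cuttell}. Theorems \ref{T2} and \ref{T3} do not cover inverse-volume corrections to matter or the more general matter counterterms of Refs.~\cite{DBM,BDD}. We have not imposed the further covariance conditions of Ref.~\cite{BDD}, and we claim no uniqueness for tensor modes. Finally, the scalar equation is elliptic wherever $\Omega<0$, as in the flat theory, so a power spectrum computed through such a phase requires a prescription for the data.

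\appendix

\section{The proof of Theorem \ref{T2}}

The symplectic potential is
\begin{equation}
\tfrac12\sqrt q\,\sigma^{ab}dq_{ab}-2b\,d\sqrt q+\sqrt q\,\Pi\,d\varphi .
\end{equation}
For scalar modes put $p=2Ls$ and $\nu=\delta\sqrt q/\sqrt{\bar q}=\Delta E-3\psi$. Up to exact forms and spatial divergences, its quadratic part is
\begin{equation}
\sqrt{\bar q}\left[p\,d\psi+\delta\Pi\,d\delta\varphi-\left(2\delta b-\tfrac13p+\Pi\delta\varphi\right)d\nu\right].
\end{equation}
The last term vanishes by (\ref{db}). For any admissible constraint, each real scalar harmonic is then governed by the action
\begin{equation}\label{action}
\int\!dt\,a^3\Big[p\dot\psi+\delta\Pi\,\delta\dot\varphi-\tfrac12\delta\Pi^2-\tfrac12(V''-B\Delta)\delta\varphi^2-\tfrac12Q_{ij}z_iz_j-\alpha c\Big],
\end{equation}
where $z=(\delta b,p,\psi)$, $\delta b=\frac16p-\frac12\Pi\delta\varphi$, and
\begin{equation}\label{cgen}
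c=\Pi\delta\Pi+\left(V'+\tfrac12U\Pi\right)\delta\varphi-Ap-W\psi .
\end{equation}
Indeed, Eqs.~(\ref{s1})--(\ref{s5}) follow from (\ref{action}) with $B=\Omega$, $U=6H$, $A=H$, $W=2uL$ and
\begin{gather}
Q_{11}=-6H_b,\qquad Q_{12}=0,\qquad Q_{13}=-2u_bL,\nonumber\\
Q_{22}=\frac{H_b\Delta}{6L},\qquad Q_{23}=\tfrac13u_b\Delta,\qquad Q_{33}=2(u-2\kappa u_\kappa)L .\label{ref}
\end{gather}
By property (iii), the counterterms can be evaluated at $E=0$. They change $B,U,A,W$ and $Q_{ij}$ by functions of $(b,\kappa,\Delta)$. The coefficients $U,A,W$ and $Q_{33}$ remain polynomials in $\Delta$.

For $\kappa\neq0$ there are nonzero functions with $\nabla_a\nabla_b\psi=-\kappa\psi\bar q_{ab}$. They satisfy $\Delta\psi=-3\kappa\psi$, and $-2\psi\bar q_{ab}=(2/\kappa)\nabla_a\nabla_b\psi$ is a spatial diffeomorphism. The local expression $\mathcal C_1$ and the variational derivative of $\int\mathcal C_2$ both vanish on this perturbation. Hence
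\begin{equation}\label{divis}
W\text{ and }Q_{33}\text{ are divisible by }L .
\end{equation}

Anomaly freedom requires the evolution to preserve $c=0$ on every background solution. The lapse drops out of this condition because $\{c,c\}=0$, so we set $\alpha=0$. With $Q_i=Q_{ij}z_j$, the equations of motion are
\begin{gather}
\dot\psi=Q_2+\tfrac16Q_1,\qquad \dot p=-3Hp-Q_3,\qquad \delta\dot\varphi=\delta\Pi,\nonumber\\
\delta\dot\Pi=-3H\delta\Pi+\tfrac12\Pi Q_1+(B\Delta-V'')\delta\varphi .
\end{gather}
Both $c$ and $\dot c$ are linear forms, so we need $\dot c=nc$ for some $n$.

As $V$ is arbitrary, $\Pi\ne0$ and $V'$ can be varied independently at fixed $(b,\kappa)$. Comparing the coefficients of $\delta\Pi$ gives $n=\frac12U-6H$. Comparing those of $V'\delta\varphi$ gives $n=-\frac12U$. Therefore $U=6H$ and $n=-3H$. Using (\ref{bg}), what remains is
\begin{align}\label{rest}
0=\dot c+3Hc={}&\tfrac12\Pi^2Q_1+(B\Delta+3\dot H)\Pi\delta\varphi-\dot Ap-(\dot W+3HW)\psi\nonumber\\
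&+AQ_3-W\left(Q_2+\tfrac16Q_1\right).
\end{align}

Any function $f(b,\kappa,\Delta)$ evolves as
\begin{equation}
\dot f=\mathcal Tf-\tfrac12\Pi^2f_b,\qquad
\mathcal T=\kappa u\,\partial_b-2H(\kappa\,\partial_\kappa+\Delta\,\partial_\Delta),
\end{equation}
and $\mathcal TH=\kappa\Omega$. Substitute $\Pi\delta\varphi=\frac13p-2\delta b$ in (\ref{rest}). The result is a linear form in the independent variables $z_i$, with coefficients affine in $\Pi^2$. The terms proportional to $\Pi^2$ give
\begin{equation}\label{c1}
Q_{11}=-6H_b,\qquad Q_{12}=H_b-A_b,\qquad Q_{13}=-W_b .
\end{equation}
The remaining coefficients of $\delta b$, $p$ and $\psi$ give, respectively,
\begin{align}
2(B\Delta+3\kappa\Omega)&=WA_b-AW_b,\label{c2}\\
WQ_{22}-AQ_{23}&=\tfrac13(B\Delta+3\kappa\Omega)-\mathcal TA+\tfrac16W(A_b-H_b),\label{c3}\\
WQ_{23}-AQ_{33}&=\tfrac16WW_b-\mathcal TW-3HW .\label{c4}
\end{align}
Together with $U=6H$, these conditions are necessary and sufficient for $c=0$ to be preserved. Direct substitution shows that the values (\ref{ref}) satisfy them, which is an independent check of Theorem \ref{T1} for scalar modes.

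Equation (\ref{c2}) holds for infinitely many eigenvalues of $\Delta$, so it is an identity of polynomials. By (\ref{divis}), its right side vanishes at $\Delta=-3\kappa$. Since $\kappa\neq0$, it follows that $B|_{\Delta=-3\kappa}=\Omega$. \hfill$\square$

\section{The proof of Theorem \ref{T3}}

\emph{Existence.} Through second order, the only terms of $C$ with more than two derivatives are
\begin{equation}\label{four}
u_\kappa\int\!\sqrt{\bar q}\left(S^{ab}S_{ab}-\tfrac32\delta r^2\right).
\end{equation}
On scalar modes this equals $-2\kappa u_\kappa\int\!\sqrt{\bar q}\,\psi L\psi$.

Let $\mathcal E$ be the quadratic part of $-\frac12\int\!\sqrt q\,(R-2\kappa)$ at fixed $\kappa$. It contains at most two derivatives. It is invariant under linearized diffeomorphisms, because $\bar q_{ab}$ is a critical point of this functional. It equals $\int\!\sqrt{\bar q}\,\psi L\psi$ on scalar modes and $\frac18\int\!\sqrt{\bar q}\,e^{ab}Me_{ab}$ on tensor modes.

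Replace (\ref{four}) by $-2\kappa u_\kappa\mathcal E$. The change is admissible. It depends only on the background and on the transverse traceless part of $\delta q_{ab}$, which commutes with the linearized constraints. Its brackets with the background constraint cancel under antisymmetrization in the lapses. The algebra and the scalar equations are therefore unchanged.

\emph{Uniqueness.} Take any member of the class. By derivative counting, (\ref{divis}) and $U=6H$, its coefficients have the form
\begin{equation}\label{form}
A=H+\zeta\Delta,\qquad W=2wL,\qquad Q_{23}=j\Delta,\qquad Q_{33}=2mL,
\end{equation}
where $\zeta,w,j,m$ and $B$ do not depend on $\Delta$. We have used that the only coupling of $\sigma_{ab}$ to $\psi$ at this order is $\psi\nabla^a\nabla^b\sigma_{ab}=\frac13\psi\Delta p$.

Theorem \ref{T2} gives $B=\Omega$, and (\ref{c2}) splits into
\begin{equation}
wH_b-Hw_b=uH_b-Hu_b,\qquad w\zeta_b-\zeta w_b=0 .
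\end{equation}
Where $H\Omega\ne0$, the zeros of $w$ as a function of $b$ are simple. Locally, therefore,
\begin{equation}
w=u+g(\kappa)H,\qquad \zeta=k(\kappa)w .
\end{equation}

Now start from the action with the coefficients (\ref{ref}), and make two canonical substitutions.

The first is $p\to p+2gL\psi$, under which $\delta b\to\delta b+\frac13gL\psi$. It gives $A=H$ and $W=2wL$. Including the contribution of the term $a^3p\dot\psi$, it also gives
\begin{equation}
Q_{23}=\tfrac13w_b\Delta,\qquad
Q_{33}=2L\left(w-2\kappa w_\kappa-\kappa g\,w_b\right).
\end{equation}

The second is $\psi\to\psi+k\Delta p/(2L)$. It gives $A=H+kw\Delta$, leaves $W$ and $Q_{33}$ unchanged, and adds $k\Delta Q_{33}/(2L)$ to $Q_{23}$. The term $a^3p\dot\psi$ now contributes only to $Q_{22}$.

Since $g$ and $k$ depend only on $\kappa$, their time derivatives do not involve $\Pi$. The transformed action is thus of the form (\ref{action}) and (\ref{form}), with the same $A$, $W$ and $B$ as the given member. It preserves its constraint, so both actions satisfy (\ref{c1})--(\ref{c4}).

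By (\ref{c1}), their coefficients $Q_{1i}$ agree. Denote the differences of the other coefficients by a tilde. Equation (\ref{c4}) gives
\begin{equation}
w\,\tilde\jmath\,\Delta=(H+\zeta\Delta)\,\tilde m .
\end{equation}
As $H\ne0$, the constant term gives $\tilde m=0$. Then $\tilde\jmath=0$ wherever $w\ne0$, and (\ref{c3}) gives $\tilde Q_{22}=0$ there. By continuity, the two actions coincide throughout the neighborhood. \hfill$\square$

\end{document}
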